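\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[subsection]
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{appprop}{Proposition}[section]
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{open_problem}[theorem]{Open Problem}
  \newtheorem{appex}[appprop]{Example}
  \newtheorem{apprem}[appprop]{Remark}

\newcommand{\dpos}{\operatorname{d}_+}
\newcommand{\asd}{\preceq_{\operatorname{a}}}
\newcommand{\ress}{r_{\operatorname{ess}}}
\newcommand{\rplus}{r^+_{\operatorname{ess}}}
\newcommand{\sess}{\sigma_{\operatorname{ess}}}
\newcommand{\oess}{\omega_{\operatorname{ess}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
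\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\setlist[enumerate]{leftmargin=*}
\numberwithin{equation}{section}

\begin{document}

\title[Essential Spectra and Dominated Semigroups]{A Perron--Frobenius Theorem for the Essential Spectrum and the Asymptotics of Dominated Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\le S\le T$ be operators on a Banach lattice, let $\tau\ge0$, and suppose that $\lambda-T$ is Fredholm for all real $\lambda>\tau$. We prove that the essential spectral radius of $S$ is at most $\sqrt{\tau\,r(S)}$, and that this bound is optimal. For $\tau=0$ this solves the domination problem for Riesz operators. For $S=T$ it is a sharp quantitative form of the theorem of Niiro--Sawashima and Lotz--Schaefer. The same bound holds for completely positive maps on $C^*$-algebras and non-commutative $L^p$-spaces.

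On arbitrary ordered Banach spaces with generating and normal cone we show that an essential spectral gap is still inherited under domination. If the cone is regular, then almost periodicity and strong convergence are inherited even under asymptotic domination.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a positive operator semigroup $\cT$ dominates a semigroup $\cS$. How much of the long-term behaviour of $\cT$ is passed on to $\cS$? Gl\"uck and Wolff \cite{GW} studied this question on ordered Banach spaces with weakly compact order intervals, where they obtained mean ergodicity and weak almost periodicity of $\cS$. We take up the same question for convergence in norm and, above all, for the speed of convergence. Our results fall into two groups.

\subsubsection*{(1) Essential spectra and rates of convergence}
The speed at which the powers of an operator $S$ approach a finite-dimensional motion is given by the essential spectral radius: for each $\gamma>\ress(S)$ there is a spectral projection $F$ of finite rank with $\|S^n-S^nF\|=O(\gamma^n)$. Two basic facts of Perron--Frobenius theory say that $r(T)\in\sigma(T)$ and $r(S)\le r(T)$ whenever $0\le S\le T$. Both become false for the essential spectrum (Example~\ref{ex:noise}). Our main result, Theorem~\ref{thm:main}, says that both remain true up to a geometric mean. Put
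\[
	\rplus(T):=\max\big(\{0\}\cup(\sess(T)\cap[0,\infty))\big).
\]
Then, on every Banach lattice,
\begin{equation}\label{eq:main}
	0\le S\le T\quad\Longrightarrow\quad \ress(S)^2\le r(S)\,\rplus(T).
\end{equation}
Thus the essential spectrum of $T$ \emph{on the positive half-axis} controls the entire essential spectrum of $T$ and of every operator below it. No assumption on the lattice or on the operators is needed, and the estimate cannot be improved.

In particular, an operator dominated by a positive Riesz operator is a Riesz operator. To our knowledge this was known only under additional hypotheses, see \cite{dPS,Tro,KR}. At the other end of the scale, \eqref{eq:main} turns classical qualitative theorems on the peripheral spectrum \cite{NS,LS,Cas,MM} into an explicit bound. We also prove \eqref{eq:main} for completely positive maps.

\subsubsection*{(2) General ordered Banach spaces}
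Without a lattice structure or complete positivity, \eqref{eq:main} fails. We show in Theorem~\ref{thm:gap} that $\ress(T)<r(T)$ nevertheless implies $\ress(S)<r(T)$. We then return to asymptotic domination. Theorem~\ref{thm:ap} describes the dominated semigroup by an asymptotic formula $S_t-WT_tV\to0$. It yields almost periodicity where \cite[Theorem~3.1.1(a)]{GW} yields weak almost periodicity, and it applies to a larger class of spaces.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes the notation and introduces the positive functionals on the Calkin algebra on which our method rests. Sections~\ref{sec:main} and~\ref{sec:general} treat topics (1) and (2) and are independent of each other. The examples which show that the results are optimal are collected in the Appendix.

\section{Preliminaries and basic terminology}\label{sec:prelim}

\subsection{Preliminaries}

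For a Banach space $X$ we write $B_X$ for the closed unit ball, $X'$ for the dual space and $\cL(X)$ for the algebra of bounded operators. For real spaces, all spectral notions refer to a complexification.

\subsubsection*{Ordered Banach spaces}
Our terminology is that of \cite[Section~2]{GW}. Let $X$ be a real Banach space ordered by a closed proper cone $X_+$, and let $\dpos(x)$ be the distance from $x$ to $X_+$. If $X_+$ is generating, then there is a constant $c$ such that each $x$ is a difference of two positive vectors of norm at most $c\|x\|$. If $X_+$ is normal, then there is a constant $c$ such that $0\le x\le y$ implies $\|x\|\le c\|y\|$.

The cone is called \emph{regular} if every decreasing sequence in $X_+$ converges in norm. Regular cones are normal \cite[Chapter~1]{Kra}. The cone is regular if all order intervals are weakly compact \cite[Theorem~V.4.3]{Sch66}, and clearly also if the norm is additive on $X_+$. Related properties are discussed in \cite{Gl}.

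\subsubsection*{The essential spectrum}
For $A\in\cL(X)$, the set $\sess(A)$ consists of all $\lambda$ for which $\lambda-A$ is not Fredholm. It is the spectrum of the class of $A$ in the Calkin algebra, i.e.\ in the quotient of $\cL(X)$ by the compact operators. Its radius is denoted by $\ress(A)$, with $\ress(A):=0$ in finite dimensions. We have $\ress(A')=\ress(A)$, $\rplus(A')=\rplus(A)$ and $\ress(A^m)=\ress(A)^m$. One calls $A$ a \emph{Riesz operator} if $\ress(A)=0$.

Let $q$ be a continuous seminorm on $X$ and let $D\subseteq X$ be bounded. We write $\alpha_q(D)$ for the infimum of all $\delta$ such that $D$ is a finite union of sets of $q$-diameter at most $\delta$. If $q$ is the norm, we omit the index. The function $\alpha$ is monotone, positively homogeneous and subadditive for sums of sets. Nussbaum's formula \cite{Nus} states that
\begin{equation}\label{eq:nussbaum}
	\ress(A)=\lim_{n\to\infty}\alpha(A^nB_X)^{1/n}.
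\end{equation}

\subsubsection*{Operator semigroups}
Semigroups $\cT=(T_t)_{t\in J}$ are indexed by $J=\N_0$ or $J=[0,\infty)$. We call $\cT$ \emph{almost periodic} if it is relatively compact in the strong operator topology. The growth bound and the essential growth bound of a $C_0$-semigroup satisfy $r(T_t)=e^{t\omega(\cT)}$ and $\ress(T_t)=e^{t\oess(\cT)}$ for $t>0$ \cite[Section~IV.2]{EN}. The spectral bound of a generator $A$ is denoted by $s(A)$.

For $f,g\colon J\to X_+$ we write $f(t)\asd g(t)$ if $\dpos(g(t)-f(t))\to0$ as $t\to\infty$. In this notation the limit is always taken in the variable $t$. The relation is transitive. It is preserved if we apply a bounded family of positive operators to both sides, or if we pass to uniform limits in $g$. A positive semigroup $\cS$ is \emph{asymptotically dominated} by $\cT$ if $S_tx\asd T_tx$ for all $x\in X_+$.

\subsection{Basic terminology: essential states}

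In this subsection and in Section~\ref{sec:main} we work with a complex Banach space $X\ne\{0\}$ and a cone $\cP\subseteq\cL(X)$ of one of the following two types.
\begin{enumerate}
	\item[(L)] $X$ is a complex Banach lattice and $\cP$ consists of the positive operators.
	\item[(N)] $X=L^p(\cM)$ for a von Neumann algebra $\cM$ and $1\le p<\infty$, and $\cP$ consists of the completely positive operators.
\end{enumerate}
We refer to \cite{Sch74} for (L) and to \cite{PX} for (N). In (N) we use Haagerup's spaces, which include the tracial ones, and we identify $X'$ with $L^{p'}(\cM)$ via $\langle\psi,x\rangle=\tr(\psi x)$. Complete positivity of $A$ means that $(Ax_{jk})_{j,k}$ is positive for every positive finite matrix $(x_{jk})_{j,k}$ over $L^p(\cM)$.

We write $B_X^+$ and $B_{X'}^+$ for the positive parts of the unit balls. In both cases, the positive parts of real (respectively, self-adjoint) elements $y\in X$ and $y'\in X'$ satisfy
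\begin{equation}\label{eq:pospart}
	\|y^+\|=\sup_{\psi\in B_{X'}^+}\langle\psi,y\rangle,\qquad \|(y')^+\|=\sup_{x\in B_X^+}\langle y',x\rangle .
\end{equation}

\begin{definition}
	An \emph{essential state} is a linear functional $\Lambda$ on $\cL(X)$ of norm at most $1$ which vanishes on the compact operators and is non-negative on $\cP$. For $T\in\cP$ we set
	\[
		\nu(T):=\sup\{\Lambda(T):\ \Lambda\text{ is an essential state}\}.
	\]
\end{definition}

The growth of $\nu(T^n)$ is governed by the positive half-axis alone.

\begin{lemma}\label{lem:pringsheim}
	Let $T\in\cP$ and $\lambda>\rplus(T)$. Then $\sup_{n\in\N_0}\lambda^{-n}\nu(T^n)<\infty$.
\end{lemma}
\begin{proof}
	We may assume that $\dim X=\infty$. Let $\dot T$ be the class of $T$ in the Calkin algebra and let $\Lambda$ be an essential state, regarded as a functional on this algebra. The function $h(z):=\Lambda\big((1-z\dot T)^{-1}\big)$ is holomorphic in a neighbourhood of the segment $[0,1/\lambda]$. Its Taylor coefficients at $0$ are the numbers $\Lambda(T^n)\ge0$. By Pringsheim's theorem, the radius of convergence of the Taylor series is larger than $1/\lambda$. Hence
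	\[
		\sum_{n=0}^\infty\lambda^{-n}\Lambda(T^n)=h(1/\lambda)\le\big\|(1-\dot T/\lambda)^{-1}\big\|,
	\]
	and the right hand side does not depend on $\Lambda$.
\end{proof}

\section{The essential spectrum of dominated operators}\label{sec:main}

\subsection{The main theorem}

Let $0\le S\le T$ be operators on a Banach lattice $X$. If $T$ is compact, then so is $S^3$ by a theorem of Aliprantis and Burkinshaw \cite{AB}. If in addition $X$ and $X'$ have order continuous norm, then $S$ itself is compact, as shown by Dodds and Fremlin \cite{DF}. It is natural to ask for a spectral version of these results, that is, for an estimate of $\ress(S)$ in terms of $\ress(T)$. De Pagter and Schep \cite{dPS} proved $\ress(S)\le\ress(T)$ under AM-compactness and order continuity assumptions, and Troitsky \cite{Tro} extended their result. The case $\ress(T)=0$ is the domination problem for Riesz operators; see also \cite{KR}.

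Without such assumptions, the known results concern the peripheral spectrum. If $r(T)>0$ is a pole of the resolvent of finite algebraic multiplicity, then $\ress(T)<r(T)$. This goes back to Niiro and Sawashima \cite{NS} and to Lotz and Schaefer \cite{LS}, see \cite[Section~V.5]{Sch74}. Caselles \cite{Cas}, Mart\'{\i}nez and Maz\'on \cite{MM} and R\"abiger and Wolff \cite{RW} showed that this property passes to dominated operators. These theorems assert that there is a gap, but say nothing about its size. For non-commutative results in the two directions we refer to Dodds and de Pagter \cite{DdP} and to Groh \cite{Gro}.

The following theorem gives the optimal estimate in the whole range between Riesz operators and the peripheral spectrum.

\begin{theorem}\label{thm:main}
	\begin{enumerate}[label=(\alph*)]
		\item Let $0\le S\le T$ be operators on a complex Banach lattice $X$. Then
		\[
			\ress(S)^2\le r(S)\,\rplus(T)\le r(S)\,\ress(T).
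		\]
		More generally, if $0\le R\le T$ and if $S\in\cL(X)$ satisfies $|Sx|\le R|x|$ for all $x\in X$, then $\ress(S)^2\le r(R)\,\rplus(T)$.
		\item Let $X$ be a $C^*$-algebra or a space $L^p(\cM)$ with $1\le p\le\infty$. If $S,T\in\cL(X)$ are such that $S$ and $T-S$ are completely positive, then $\ress(S)^2\le r(S)\,\rplus(T)$.
	\end{enumerate}
\end{theorem}

The estimate is optimal by Proposition~\ref{prop:optimal}, and positivity is not sufficient in~(b) by Example~\ref{ex:spin}. Before turning to the proof we list three consequences. We state them for Banach lattices; part~(b) yields their analogues for completely positive maps.

\begin{corollary}\label{cor:pf}
	Let $T$ be a positive operator on a complex Banach lattice with $\ress(T)>0$. Then $\sess(T)$ meets the interval $\big[\ress(T)^2/r(T),\,\ress(T)\big]$.
\end{corollary}

\begin{corollary}\label{cor:riesz}
	Let $T$ be a positive operator on a complex Banach lattice $X$ such that $\lambda-T$ is Fredholm for all $\lambda>0$; this holds, in particular, if $T$ is a Riesz operator. Then every $S\in\cL(X)$ with $|Sx|\le T|x|$ for all $x\in X$ is a Riesz operator.
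\end{corollary}

These are the cases $S=T$ and $\rplus(T)=0$ of the theorem. For continuous time we obtain the following.

\begin{corollary}\label{cor:semigroups}
	Let $\cS$ and $\cT$ be $C_0$-semigroups on a complex Banach lattice with generators $B$ and $A$, respectively, such that $0\le S_t\le T_t$ for all $t\ge0$.
	\begin{enumerate}[label=(\alph*)]
		\item We have $\oess(\cS)\le\frac12\big(\omega(\cS)+\oess(\cT)\big)$.
		\item Let $a\in\R$ and assume that $\lambda-A$ is Fredholm for all real $\lambda>a$. Then $z-B$ is Fredholm for all complex $z$ with $\operatorname{Re}z>\frac12(s(B)+a)$.
		\item If $\lambda-A$ is Fredholm for all real $\lambda$, then $\sigma(B)$ consists of isolated eigenvalues of finite algebraic multiplicity.
	\end{enumerate}
\end{corollary}
\begin{proof}
	For (a), apply the theorem to $S_1\le T_1$.

	For large real $\mu$ we have $0\le(\mu-B)^{-1}\le(\mu-A)^{-1}$. For $z\ne\mu$, the operator $z-A$ is Fredholm if and only if $(\mu-z)^{-1}-(\mu-A)^{-1}$ is, and the same holds for $B$. In the situation of~(b) this gives $\rplus((\mu-A)^{-1})\le(\mu-a)^{-1}$. Suppose that $z-B$ is not Fredholm. As $r((\mu-B)^{-1})\le(\mu-s(B))^{-1}$, the theorem yields
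	\[
		|\mu-z|^2\ge(\mu-s(B))(\mu-a)
	\]
	for all large $\mu$. Letting $\mu\to\infty$ we find $2\operatorname{Re}z\le s(B)+a$.

	In the situation of~(c), $(\mu-B)^{-1}$ is a Riesz operator by Corollary~\ref{cor:riesz}, which is the assertion.
\end{proof}

\subsection{Reduction to order intervals}

We treat the cases (L) and (N) simultaneously. Let us call a triple $(S,R,T)$ in $\cL(X)$ \emph{admissible} if $R\in\cP$ and $T-R\in\cP$ and if, in addition, $|Sx|\le R|x|$ for all $x\in X$ in case~(L), and $S=R$ in case~(N). Then $\|S\|\le\|R\|$, and $(S^n,R^n,T^n)$ is admissible for each $n\in\N_0$.

As in \cite{DF,AB,dPS} we distinguish two sources of non-compactness: a bounded set may escape from all order intervals, or it may oscillate within one of them. We shall see that each of them produces an essential state. We begin with the first.

\begin{lemma}\label{lem:escape}
	Let $T\in\cP$ and $\eta>\nu(T)$. Then there exist non-zero $u\in X_+$ and $\varphi\in X'_+$ such that
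	\[
		\|(Tx-u)^+\|\le\eta\quad\text{and}\quad\|(T'\psi-\varphi)^+\|\le\eta
	\]
	for all $x\in B_X^+$ and all $\psi\in B_{X'}^+$.
\end{lemma}
\begin{proof}
	Suppose that there is no such $u$. By \eqref{eq:pospart} we find, for each $u$ in the directed set $X_+\setminus\{0\}$, elements $x_u\in B_X^+$ and $\psi_u\in B_{X'}^+$ with
	\[
		\langle\psi_u,Tx_u\rangle>\eta+\langle\psi_u,u\rangle .
	\]
	If $v\in X_+$ and $u\ge nv$, it follows that $0\le\langle\psi_u,v\rangle\le\|T\|/n$. So the bounded net $(\psi_u)$ tends to $0$ pointwise, and hence uniformly on compact sets. Define $\Lambda(A):=\lim_u\langle\psi_u,Ax_u\rangle$, where the limit is taken along an ultrafilter that refines the order filter. Then $\Lambda$ is an essential state with $\Lambda(T)\ge\eta$, a contradiction.

	If there is no such $\varphi$, we find $x_\varphi\in B_X^+$ and $\psi_\varphi\in B_{X'}^+$ with $\langle\psi_\varphi,Tx_\varphi\rangle>\eta+\langle\varphi,x_\varphi\rangle$. This time $(x_\varphi)$ tends to $0$ weakly, so $\|Ax_\varphi\|\to0$ for compact $A$, and we conclude in the same way.
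\end{proof}

Order intervals carry a multiplicative structure. To non-zero elements $u\in X_+$ and $\varphi\in X'_+$ we attach unital $C^*$-algebras $\cA,\cB$ and bounded linear maps $\iota\colon\cA\to X$ and $\kappa\colon\cB\to X'$ as follows.
\begin{enumerate}
	\item[(L)] By Kakutani's theorem there are compact Hausdorff spaces $\Omega_1,\Omega_2$ and lattice isomorphisms $\iota$ and $\kappa$ from $\cA:=C(\Omega_1)$ and $\cB:=C(\Omega_2)$ onto the principal ideals generated by $u$ and $\varphi$, with $\iota(1)=u$ and $\kappa(1)=\varphi$.
	\item[(N)] We let $\cA:=\cM$, we let $\cB$ be the opposite algebra of $\cM$, and we set $\iota(a):=4u^{1/2}au^{1/2}$ and $\kappa(b):=4\varphi^{1/2}b\varphi^{1/2}$.
\end{enumerate}

\begin{lemma}\label{lem:inclusions}
	Let $(S,R,T)$ be admissible, let $\eta>\nu(T)$, and choose $u,\varphi$ as in Lemma~\ref{lem:escape}. If $\theta\ge8(\|R\|\eta)^{1/2}+4\eta$, then
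	\[
		SB_X\subseteq\iota(B_\cA)+\theta B_X\qquad\text{and}\qquad S'B_{X'}\subseteq\kappa(B_\cB)+\theta B_{X'} .
	\]
\end{lemma}
\begin{proof}
	(L) For $x\in B_X$ we have $|Sx|\le T|x|\le u+e$, where $e:=(T|x|-u)^+$ has norm at most $\eta$. The Riesz decomposition property gives $Sx=y+z$ with $|y|\le u$ and $|z|\le e$. (In the complex case, represent the ideal generated by $u+e$ as a space of continuous functions with $u+e=1$, and multiply $Sx$ by $u$ and by $e$.) This proves the first inclusion. The second one follows in the same way, since $|S'\psi|\le T'|\psi|$ for all $\psi\in X'$.

	(N) Let $x\in B_X^+$. Then $y:=Sx$ satisfies $0\le y\le u+e$, where $e:=(Tx-u)^+$ has norm at most $\eta$. We use Douglas' factorisation lemma: if $f,g\in L^{2p}$ satisfy $f^*f\le g^*g$, then $f=vg$ for a contraction $v$ in the underlying von Neumann algebra. Applied to $2\times2$ matrices over $\cM$, it yields $a,b\in B_\cM$ with $y^{1/2}=au^{1/2}+be^{1/2}$. With $d:=be^{1/2}$ we get $u^{1/2}a^*au^{1/2}=(y^{1/2}-d)^*(y^{1/2}-d)$. So H\"older's inequality shows that
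	\[
		\|y-u^{1/2}a^*au^{1/2}\|\le2\|y\|^{1/2}\|e\|^{1/2}+\|e\|\le\theta/4 .
	\]
	Every element of $B_X$ has the form $x_1-x_2+ix_3-ix_4$ with $x_k\in B_X^+$, and the first inclusion follows. The argument used only $0\le S\le T$ and is also valid in $L^\infty(\cM)$. It thus applies to $S'$ and $T'$ as well.
\end{proof}

\subsection{Oscillation within an order interval}

Fix non-zero $u\in X_+$ and $\varphi\in X'_+$ and the associated objects $\cA,\cB,\iota,\kappa$. We define a continuous seminorm on $X$ by
\[
	q(x):=\sup\{|\langle\kappa(b),x\rangle|:\ b\in B_\cB\}.
\]
For $A\in\cL(X)$, let $\Phi_A$ be the linear functional on the algebraic tensor product $\cA\otimes\cB$, a unital $*$-algebra, which is given by
\[
	\Phi_A(a\otimes b):=\langle\kappa(b),A\iota(a)\rangle .
\]

\begin{lemma}\label{lem:cs}
	Let $F\in\cA\otimes\cB$.
	\begin{enumerate}[label=(\alph*)]
		\item If $A\in\cP$, then $\Phi_A(F^*F)\ge0$.
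		\item If $(S,R,T)$ is admissible, then $|\Phi_S(F)|^2\le\Phi_R(1)\,\Phi_T(F^*F)$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Write $F=\sum_{j=1}^Na_j\otimes b_j$.

	(L) We regard $F$ as a function on $\Omega_1\times\Omega_2$. Given $\varepsilon>0$, choose a finite continuous partition of unity $(h_i)$ on $\Omega_1$ and points $s_i\in\Omega_1$ such that $\|a-\sum_ia(s_i)h_i\|_\infty\le\varepsilon$ for each of the functions $a=a_j$ and $a=\overline{a_j}a_k$. Choose $(h'_l)$ and $(s'_l)$ on $\Omega_2$ in the same way for the functions $b_j$ and $\overline{b_j}b_k$. Put $F_{il}:=F(s_i,s'_l)$ and $m^A_{il}:=\Phi_A(h_i\otimes h'_l)$. For each $A\in\cL(X)$ we then have
	\[
		\sum_{i,l}F_{il}\,m^A_{il}\to\Phi_A(F)\quad\text{and}\quad\sum_{i,l}|F_{il}|^2\,m^A_{il}\to\Phi_A(F^*F)\qquad\text{as }\varepsilon\to0 .
	\]
	If $A\in\cP$, then $m^A_{il}\ge0$, which proves~(a). For an admissible triple we have $|m^S_{il}|\le m^R_{il}\le m^T_{il}$ and $\sum_{i,l}m^R_{il}=\Phi_R(1)$. So (b) follows from the Cauchy--Schwarz inequality for finite sums.

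	(N) As $\cB$ carries the opposite multiplication, we have $F^*F=\sum_{j,k}a_j^*a_k\otimes b_kb_j^*$, where all products are formed in $\cM$. Hence
	\[
		\Phi_A(F^*F)=16\tr\Big(\sum_{j,k}(\varphi^{1/2}b_j)^*\,A\big(u^{1/2}a_j^*a_ku^{1/2}\big)\,(\varphi^{1/2}b_k)\Big),
	\]
	which is non-negative if $A$ is completely positive. Thus $\Phi_S=\Phi_R$ and $\Phi_{T-R}$ are positive functionals on $\cA\otimes\cB$, and so $|\Phi_S(F)|^2\le\Phi_R(1)\Phi_R(F^*F)\le\Phi_R(1)\Phi_T(F^*F)$.
\end{proof}

The next lemma is the key to Theorem~\ref{thm:main} and the origin of the square in~\eqref{eq:main}. An oscillation that is visible to $S$ may cancel out under $T$, but the product of two independent copies of it cannot.

Squaring arguments of this kind are known elsewhere. In the harmonic analysis of measures one passes from a generalised character $\chi$ to $|\chi|^2$, see \cite{HMP}. For finite symmetric matrices, tensor squares of Gram vectors are used to compare numbers of large eigenvalues \cite{BRS,BHSV,AHRS}. In particular, \cite{BHSV} bounds the number of eigenvalues of a graph below $-\lambda$ in terms of the number of eigenvalues above $\lambda^2/2$.

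\begin{lemma}\label{lem:key}
	If $(S,R,T)$ is admissible, then
	\[
		\alpha_q\big(S\iota(B_\cA)\big)\le4\,\|\iota\|\,\|\kappa\|\,\big(\|R\|\,\nu(T)\big)^{1/2}.
	\]
\end{lemma}
\begin{proof}
	Let $\delta>0$ satisfy $4\delta<\alpha_q(S\iota(B_\cA))$. Then $S\iota(B_\cA)$ cannot be covered by finitely many closed $q$-balls of radius $2\delta$. So there is a sequence $(a_j)$ in $B_\cA$ with $q(S\iota(a_j-a_k))>2\delta$ for $j\ne k$.

	Let $(f_i)_{i\in I}$ be the family of all elements $\frac12(a_j-a_k)\in B_\cA$ with $j\ne k$. Any finitely many functionals on $\cA$ converge along a common subsequence of $(a_j)$, so $0$ lies in the weak closure of this family. Hence $f_i\to0$ weakly along an ultrafilter $\cU$ on $I$. For each $i$ choose $g_i\in B_\cB$ such that $F_i:=f_i\otimes g_i$ satisfies $\Phi_S(F_i)>\delta$. For $A\in\cL(X)$ define
	\[
		\Lambda(A):=\lim_{i\to\cU}\,\lim_{l\to\cU}\Phi_A(F_i^*F_l)=\lim_{i\to\cU}\,\lim_{l\to\cU}\big\langle\kappa(g_i^*g_l),A\iota(f_i^*f_l)\big\rangle .
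	\]
	This is a linear functional of norm at most $\|\iota\|\|\kappa\|$.

	Let $A$ be compact. For fixed $i$, the bounded family $(\iota(f_i^*f_l))_{l}$ tends to $0$ weakly along $\cU$, so its image under $A$ tends to $0$ in norm. Thus $\Lambda(A)=0$.

	Now let $A\in\cP$. By Lemma~\ref{lem:cs}(a), the form $(F,G)\mapsto\Phi_A(F^*G)$ is a semi-inner product on $\cA\otimes\cB$. Let $H_A$ be the associated Hilbert space. The family $(F_i)$ is bounded in $H_A$ and thus converges weakly along $\cU$ to a vector $\chi_A$. Therefore
	\[
		\Lambda(A)=\|\chi_A\|_{H_A}^2\ge0 .
	\]
	We have shown that $\Lambda/(\|\iota\|\|\kappa\|)$ is an essential state.

	Finally, by Lemma~\ref{lem:cs}(b), $\Phi_S$ induces a functional of norm at most $\Phi_R(1)^{1/2}$ on $H_T$. Its value at $\chi_T$ is $\lim_{i\to\cU}\Phi_S(F_i)\ge\delta$. Consequently,
	\[
		\delta^2\le\Phi_R(1)\,\Lambda(T)\le\|\iota\|^2\|\kappa\|^2\,\|R\|\,\nu(T).\qedhere
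	\]
\end{proof}

\subsection{Proof of the main theorem}

We have no control over the norms of the vectors $u$ and $\varphi$ from Lemma~\ref{lem:escape}. We therefore choose them for one power of $T$ and then iterate the inclusions of Lemma~\ref{lem:inclusions}, in the spirit of Hennion's treatment of Doeblin--Fortet inequalities \cite{Hen}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	If $X$ is a $C^*$-algebra, which includes the case $p=\infty$, then $X'=L^1(X'')$, and the duals of completely positive operators are completely positive. So it suffices to prove $\ress(S)^2\le r(R)\rplus(T)$ for admissible triples in the cases (L) and~(N).

	Since $\ress(S)\le r(S)\le r(R)$, we may assume that $\rplus(T)<r(R)$. Choose numbers $\lambda,\varrho$ with $\rplus(T)<\lambda<r(R)<\varrho$ and set $\gamma:=(\lambda\varrho)^{1/2}\ge\lambda$. It suffices to show that $\ress(S)\le\gamma$. By Lemma~\ref{lem:pringsheim} there is a constant $C\ge1$ such that
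	\[
		\nu(T^n)<C\lambda^n\quad\text{and}\quad\|R^n\|\le C\varrho^n\qquad\text{for all }n\in\N_0 .
	\]

	Fix $m\in\N$ and put $Q:=S^m$ and $\theta:=12C\gamma^m$. We apply Lemma~\ref{lem:inclusions} to $(S^m,R^m,T^m)$ and $\eta:=C\lambda^m$. This yields $u$ and $\varphi$, and thus $\iota$, $\kappa$ and $q$, such that $D:=\iota(B_\cA)$ satisfies
	\[
		QB_X\subseteq D+\theta B_X\qquad\text{and}\qquad\|Qx\|\le q(x)+\theta\|x\|\quad\text{for all }x\in X .
	\]
	By induction we obtain, for all $n\in\N_0$ and $x\in X$,
	\begin{align}
		Q^nB_X&\subseteq\sum_{k=0}^{n-1}\theta^{n-1-k}Q^kD+\theta^nB_X,\label{eq:it1}\\
		\|Q^nx\|&\le\sum_{k=0}^{n-1}\theta^{n-1-k}q(Q^kx)+\theta^n\|x\|.\label{eq:it2}
	\end{align}
	In what follows, $C_1,C_2,C_3$ may depend on $m$, but not on $k$ or $n$. Lemma~\ref{lem:key}, applied to $(S^{mk},R^{mk},T^{mk})$ with the same $u$ and $\varphi$, gives
	\[
		\alpha_q(Q^kD)\le4\|\iota\|\|\kappa\|\,C\gamma^{mk}<C_1\theta^k\qquad\text{for all }k\in\N_0 .
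	\]
	Given $n$, we can therefore split $D$ into finitely many pieces such that any two points $x,y$ in the same piece satisfy $q(Q^k(x-y))\le C_1\theta^k$ for all $k<n$. Now \eqref{eq:it2} shows that
	\[
		\alpha(Q^nD)\le C_1n\theta^{n-1}+\theta^n\diam D\le C_2(n+1)\theta^n .
	\]
	Inserting this into \eqref{eq:it1} we get $\alpha(Q^nB_X)\le C_3(n+1)^2\theta^n$. Thus, by \eqref{eq:nussbaum},
	\[
		\ress(S)^m=\ress(Q)\le\theta=12C\gamma^m .
	\]
	As $C$ does not depend on $m$, we conclude that $\ress(S)\le\gamma$.
\end{proof}

\section{Domination on general ordered Banach spaces}\label{sec:general}

\subsection{Essential spectral gaps}

On an ordered Banach space, an operator of rank one may dominate a projection of infinite rank (Example~\ref{ex:spin}). So Corollary~\ref{cor:riesz} does not extend to this setting. The inheritance of an essential spectral gap, known for Banach lattices from \cite{Cas,MM,RW}, does extend, and it has a short proof.

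\begin{theorem}\label{thm:gap}
	Let $X$ be an ordered Banach space with generating and normal cone and let $0\le S\le T$ be operators on $X$. If $\ress(T)<r(T)$, then $\ress(S)<r(T)$.
\end{theorem}

In particular, a positive semigroup which is dominated by a bounded quasi-compact semigroup is quasi-compact. By Example~\ref{ex:spin}, the quotient $\ress(S)/r(T)$ can be arbitrarily close to $1$ even if $T$ is a Riesz operator.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
	We may assume that $r(T)=1$. Choose $\theta\in(\ress(T),1)$ such that $T$ has no spectral value of modulus $\theta$. The spectral projection $F$ for the part of $\sigma(T)$ outside this circle has finite rank. Put $E_m:=T^m(\id-F)$. There are constants $C$ and $k$ such that $\|E_m\|\le C\theta^m$ and $\|T^m\|\le Cm^k$ for all $m\in\N$.

	Consider $D_m:=2S^m-T^m$. This is the difference of the positive operators $S^m$ and $T^m-S^m$, whose sum is $T^m$. Expanding the powers we see that $-T^{mn}\le D_m^n\le T^{mn}$. Since the cone is generating and normal, it follows that $\|D_m^n\|\le C'(mn)^k$ for all $m,n\in\N$. The Neumann series now gives $\|(z-D_m)^{-1}\|\le C''m^k$ for $|z|\ge3/2$, where $C'$ and $C''$ do not depend on $m$.

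	Choose $m$ so large that $C''m^k\cdot C\theta^m<1$. Then $z-D_m-E_m$ is invertible for $|z|\ge3/2$. As $2S^m=D_m+E_m+T^mF$ and $T^mF$ has finite rank, we obtain $\ress(S)^m\le3/4$.
\end{proof}

\begin{open_problem}
	For which ordered Banach spaces is it true that every positive operator dominated by a Riesz operator is a Riesz operator?
\end{open_problem}

\subsection{Almost periodicity and strong convergence}

Let $\cT$ be almost periodic and let $\cS$ be asymptotically dominated by $\cT$. Emel'yanov, Kohler, R\"abiger and Wolff \cite{EKRW} proved inheritance theorems for almost periodicity and strong convergence on Banach lattices with order continuous norm and, for contractive $\cT$, on uniformly order convex spaces. For other spaces, or without contractivity, less was known. If the order intervals are weakly compact, then $\cS$ is weakly almost periodic. This is due to Emel'yanov and Wolff \cite[Theorem~15]{EW} for strongly normal cones and to Gl\"uck and Wolff \cite[Theorem~3.1.1]{GW} in general. To obtain almost periodicity, both papers assume norm compact order intervals. We show that regularity of the cone suffices.

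\begin{theorem}\label{thm:ap}
	Let $X$ be an ordered Banach space with generating and regular cone. Let $\cS=(S_t)_{t\in J}$ and $\cT=(T_t)_{t\in J}$ be positive semigroups on $X$, where $\cS$ is a $C_0$-semigroup if $J=[0,\infty)$. Suppose that $\cT$ is almost periodic and dominates $\cS$ asymptotically. Then there are positive operators $V,W\in\cL(X)$ such that
	\[
		\lim_{t\to\infty}\|S_tx-WT_tVx\|=0\qquad\text{for all }x\in X .
	\]
	In particular, $\cS$ is almost periodic, and $\cS$ is strongly convergent if $\cT$ is.
\end{theorem}

The theorem applies, for instance, to arbitrary positive semigroups on the self-adjoint part of $L^p(\cM)$ for $1\le p<\infty$. Regularity cannot be replaced by normality: on $\ell^\infty$, multiplication by $(1-1/k)_{k\in\N}$ is dominated by the identity but is not mean ergodic.

We construct $V$ and $W$ like the wave operators of scattering theory. The required limits exist by the following lemma.

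\begin{lemma}\label{lem:monotone}
	Let $X$ have a generating and regular cone. If $y\colon J\to X_+$ satisfies $y(t)\asd y(s)$ for each fixed $s\in J$, then $y(t)$ converges as $t\to\infty$.
\end{lemma}
\begin{proof}
	Otherwise there is an $\varepsilon>0$ such that $\limsup_{t\to\infty}\|y(t)-y(s)\|>\varepsilon$ for every $s$. As the cone is generating, we can then choose recursively times $t_k$ and vectors $r_k\in X_+$ with
	\[
		\|y(t_{k+1})-y(t_k)\|>\varepsilon,\qquad y(t_{k+1})\le y(t_k)+r_k,\qquad\|r_k\|\le2^{-k}.
	\]
	The vectors $y(t_k)+\sum_{l\ge k}r_l$ form a decreasing sequence in $X_+$ which does not converge. This contradicts regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
	The cone is generating and normal, so every orbit of $\cS$ is bounded, and hence $\cS$ is bounded.

	We first recall the Jacobs--de Leeuw--Glicksberg decomposition of $\cT$, see \cite[Section~V.2]{EN}. The strong closure of $\cT$ is a compact commutative semigroup of positive operators. Its minimal ideal $G$ is a compact group, whose neutral element we denote by $P$. For each $s$ the closure of $\{T_t:t\ge s\}$ is an ideal and thus contains $G$. Hence $T_{t_i}\to P$ strongly for a net $t_i\to\infty$, and since $\cT$ is bounded, $T_t(\id-P)\to0$ strongly. For $t\in J$ put $U_t:=T_tP\in G$ and let $U_{-t}$ be the inverse of $U_t$ in $G$. Then $U_{t_i}\to P$ and $U_{-t_i}\to P$ strongly. Moreover, $S_tx\asd U_tx$ for all $x\in X_+$. By boundedness, this holds uniformly for $x$ in relatively compact subsets of $X_+$.

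	In the following four steps, $x$ is an arbitrary vector in $X_+$.

	(1) Put $y(t):=U_{-t}S_tx$. For $t\ge s$ we have
	\[
		y(s)-y(t)=U_{-t}(U_{t-s}-S_{t-s})S_sx,
	\]
	so $y(t)\asd y(s)$. By Lemma~\ref{lem:monotone}, $U_{-t}S_t$ converges strongly to a positive operator $V$. Clearly $PV=V$ and $VS_s=U_sV$. Also $V\le P$, since $y(0)=Px$. For each fixed $s$ we have $S_tx\asd U_{t-s}S_sx=U_ty(s)$. Letting $s\to\infty$ we obtain
	\begin{equation}\label{eq:V}
		S_tx\asd U_tVx .
	\end{equation}
	Applying $V$ gives $U_tVx\asd VU_tVx$, and along the net $(t_i)$ this yields $V\le V^2$. On the other hand, $V^2\le PV=V$. Thus $V^2=V$.

	(2) Put $z(t):=S_tU_{-t}x$. For $t\ge s$ we have
	\[
		z(s)-z(t)=S_s(U_{t-s}-S_{t-s})U_{-t}x .
	\]
	The vectors $U_{-t}x$ lie in the compact set $Gx\subseteq X_+$, so $z(t)\asd z(s)$. Hence $S_tU_{-t}$ converges strongly to a positive operator $W$, and $S_sW=WU_s$. Furthermore,
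	\[
		VW=\lim_iVS_{t_i}U_{-t_i}=\lim_iU_{t_i}VU_{-t_i}=PVP,
	\]
	and therefore $VWV=V^2=V$.

	(3) For each fixed $s$, \eqref{eq:V} shows that $S_tx=S_sS_{t-s}x\asd(S_sU_{-s})U_tVx$. As $s\to\infty$, the operators $S_sU_{-s}$ converge to $W$ uniformly on the compact set $GVx$. Thus
	\[
		S_tx\asd WU_tVx=S_tWVx .
	\]

	(4) Let $w:=WVx-x$. By steps (2) and (3) we have $Vw=0$ and $\dpos(S_tw)\to0$. Given $\varepsilon>0$, choose $s\in J$ and $v\in X_+$ with $\|S_sw-v\|\le\varepsilon$. Since $VS_sw=U_sVw=0$, we get $\|Vv\|\le\|V\|\varepsilon$. By \eqref{eq:V} we have $0\le S_tv\asd U_tVv$, so normality gives $\limsup_{t\to\infty}\|S_tv\|\le c\,\varepsilon$ for a constant $c$ that does not depend on $\varepsilon$. Consequently,
	\[
		\limsup_{t\to\infty}\|S_tw\|\le\big(c+\sup\nolimits_t\|S_t\|\big)\,\varepsilon .
	\]
	Hence $S_tw\to0$. As $S_tw=WT_tVx-S_tx$ and the cone is generating, this proves the asymptotic formula.

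	The assertion on strong convergence is now immediate. Finally, each orbit of $\cS$ is relatively compact on bounded time intervals and approaches a relatively compact set as $t\to\infty$. So it is totally bounded, and $\cS$ is almost periodic.
\end{proof}

\appendix

\section{Examples}

For $\rho\in[-1,1]$ let $N_\rho$ be the operator on $L^2(\{-1,1\}^\N)$ of convolution with the product probability measure whose factors have mean $\rho$. It is positive and self-adjoint, and it multiplies each Walsh function of degree $k$ by $\rho^k$. There is one Walsh function of degree $0$, and there are infinitely many of each degree $k\ge1$.

\begin{appex}\label{ex:noise}
	Let $0<\rho<1$.

	(a) The operator $T=N_{-\rho}$ has $r(T)=1$, $\ress(T)=\rho$ and $\rplus(T)=\rho^2$. So $\ress(T)\notin\sess(T)$, and $\sess(T)$ meets the interval in Corollary~\ref{cor:pf} only in its left end point.

	(b) Let $S=\frac12N_\rho$ and $T=\frac12(N_\rho+N_{-\rho})$. Then $0\le S\le T$ and
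	\[
		r(S)=\tfrac12,\qquad\ress(S)=\tfrac\rho2,\qquad r(T)=1,\qquad\ress(T)=\rho^2 .
	\]
	Hence $\ress(S)>\ress(T)$ for $\rho<1/2$, and the quotient of the two numbers is unbounded as $\rho\to0$.
\end{appex}

For $A\in\cL(X)$ and $m\in\N$ define an operator on $X^m$ by
\[
	A^{[m]}(x_1,\dots,x_m):=(x_2,\dots,x_m,Ax_1).
\]
Its $m$-th power acts as $A$ in each coordinate. So $r(A^{[m]})=r(A)^{1/m}$ and $\ress(A^{[m]})=\ress(A)^{1/m}$. If $\mu^m$ is an eigenvalue of $A$ of infinite multiplicity, then $\mu$ is an eigenvalue of $A^{[m]}$ of infinite multiplicity. The construction preserves positivity and domination.

Apart from the case of equality, Theorem~\ref{thm:main} and the trivial inequalities are the only restrictions on the spectral radii involved.

\begin{appprop}\label{prop:optimal}
	Let $a,a_e,b,b_e>0$ satisfy $a_e\le a\le b$, $b_e\le b$ and $a_e^2<ab_e$. Then there are operators $0\le S\le T$ on an $L^2$-space with
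	\[
		r(S)=a,\quad\ress(S)=\rplus(S)=a_e,\quad r(T)=b,\quad\ress(T)=\rplus(T)=b_e .
	\]
\end{appprop}
\begin{proof}
	After scaling we may assume that $a=1$. It suffices to find $0\le S\le T$ with $\ress(S)=\rplus(S)=a_e$, $r(T)\le1$ and $\ress(T)\le b_e$. Indeed, we can then form the direct sum with the pair $(1,b)$ on a one-dimensional space and the pair $(0,b_e\id)$ on $\ell^2$.

	If $a_e\le b_e$, take $S=T=a_e\id$ on $\ell^2$. Otherwise we have $a_e^2<b_e<a_e$, so $a_e<1$. Choose $m$ so large that $\rho:=2a_e^m<1$ and $4^{1/m}a_e^2\le b_e$, and let $S_0\le T_0$ be the operators from Example~\ref{ex:noise}(b). Then $S:=S_0^{[m]}$ and $T:=T_0^{[m]}$ have the required properties, since $(\rho/2)^{1/m}=a_e$ and $\rho^{2/m}=4^{1/m}a_e^2$.
\end{proof}

\begin{apprem}
	Corollary~\ref{cor:semigroups}(a) is optimal in the same sense. Let real numbers $a_e\le a\le b$ and $b_e\le b$ satisfy $2a_e<a+b_e$. For large $m$, Proposition~\ref{prop:optimal} applies to $1+\frac am$, $1+\frac{a_e}m$, $1+\frac bm$ and $1+\frac{b_e}m$ and yields operators $0\le S\le T$. The semigroups given by $S_t=e^{tm(S-\id)}$ and $T_t=e^{tm(T-\id)}$ satisfy $0\le S_t\le T_t$. By the spectral mapping theorem, $\omega(\cS)=a$, $\oess(\cS)=a_e$, $\omega(\cT)=b$ and $\oess(\cT)=b_e$.
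\end{apprem}

Our last example uses the positive projection onto a spin factor, see Effros and St{\o}rmer \cite{ES}.

\begin{appex}\label{ex:spin}
	Let $\cM$ be the hyperfinite $\mathrm{II}_1$-factor with normalised trace $\tr$, and let $(s_j)_{j\in\N}$ be anticommuting self-adjoint unitaries in $\cM$. Then $1,s_1,s_2,\dots$ are orthonormal in $L^2(\cM)$, and $\|\sum_j\xi_js_j\|_\infty=\|\xi\|_2$ for real $\xi\in\ell^2$. For positive $x\in L^1(\cM)$ it follows by duality that $\|(\tr(xs_j))_j\|_2\le\tr(x)$. Hence
	\[
		Px:=\tr(x)1\qquad\text{and}\qquad Qx:=\sum_j\tr(xs_j)s_j
	\]
	define projections on $L^p(\cM)$, $1\le p\le\infty$, with $-P\le Q\le P$ and $PQ=QP=0$. The rank of $P$ is one and the rank of $Q$ is infinite.

	The positive operator $P-Q$ has $\ress(P-Q)=1$ and $\rplus(P-Q)=0$. Moreover, $0\le P+Q\le2P$. So neither Corollary~\ref{cor:pf} nor Corollary~\ref{cor:riesz} holds for merely positive operators on $L^p(\cM)$. Finally, $S:=(\frac12(P+Q))^{[m]}$ and $T:=P^{[m]}$ satisfy $0\le S\le T$ and
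	\[
		r(T)=1,\qquad\ress(T)=0,\qquad\ress(S)=2^{-1/m}.
	\]
	Thus the gap in Theorem~\ref{thm:gap} cannot be bounded below in terms of $r(T)$ and $\ress(T)$.
\end{appex}

\end{document}
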